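\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\Tc}{\mathsf C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Solyanik estimates for doubling measures]{Sharp Solyanik estimates for doubling measures and Muckenhoupt weights}
\author{Claude}
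\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a doubling measure on $\R^n$, $n\ge2$, with doubling constant $\Delta_\mu$, and let $\Tc_\mu(\alpha)$ be the sharp Tauberian constant of the uncentered maximal operator over cubes defined with respect to $\mu$. We prove that
\[
\Tc_\mu(\alpha)\le\frac{1}{1-(1-\alpha)^{c_n/\Delta_\mu}},\qquad 0<\alpha<1,
\]
and that this bound is optimal for all $\alpha$ and $\Delta_\mu$, up to the value of $c_n$. In particular $\Tc_\mu(\alpha)\to1$ as $\alpha\to1^-$, which confirms a conjecture of Hagelstein and Parissis. For Muckenhoupt weights we find the best exponents in the Solyanik estimates in terms of the reverse H\"older exponent, and the sharp dependence on the Fujii-Wilson constant. It follows that the factor $\Delta_w^2$ in the weighted estimate of Hagelstein and Parissis can be replaced by $\min(\Delta_w,e^{C_n[w]_{A_\infty}})$, but cannot be removed.
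\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the level sets of the Hardy-Littlewood maximal function of a set, when Lebesgue measure is replaced by a more general measure. For a locally finite Borel measure $\mu$ on $\R^n$ put
\[
\M_\mu f(x)\coloneqq\sup_{Q\ni x}\frac1{\mu(Q)}\int_Q|f|\,d\mu ,
\]
where $Q$ ranges over the axes-parallel cubes of positive measure. The \emph{sharp Tauberian constant} of $\M_\mu$ is
\[
\Tc_\mu(\alpha)\coloneqq\sup_{0<\mu(E)<\infty}\frac{\mu(\{\M_\mu\chi_E>\alpha\})}{\mu(E)},\qquad 0<\alpha<1 .
\]
We write $\M$ and $\Tc$ for Lebesgue measure, and $\M_w$ and $\Tc_w$ when $d\mu=w\,dx$. A weight $w$ also gives rise to the \emph{weighted sharp Tauberian constant}
\[
\Tc^w(\alpha)\coloneqq\sup_{0<w(E)<\infty}\frac{w(\{\M\chi_E>\alpha\})}{w(E)},
\]
in which the maximal operator is the unweighted one. A \emph{Solyanik estimate} asserts that such a constant tends to $1$ as $\alpha\to1^-$.

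The name comes from Solyanik's theorem \cite{Sol} that $\Tc(\alpha)-1\eqsim_n(1-\alpha)^{1/n}$ as $\alpha\to1^-$. Hagelstein and Parissis \cite{HP14} proved a Solyanik estimate for Euclidean balls, and the optimal exponent $2/(n+1)$ in that case was recently established by Mukherjee \cite{Muk}. Sharp discrete and ergodic versions are due to Huang \cite{Hua}. The weighted theory begins with \cite{HP16}, where Hagelstein and Parissis showed that every $w\in A_\infty$ satisfies
\begin{align}
\Tc_w(\alpha)-1&\le C_{w,n}(1-\alpha)^{c_{w,n}}&&\text{as }\alpha\to1^-,\label{e.HP1}\\
\Tc^w(\alpha)-1&\lesssim_n\Delta_w^2\,(1-\alpha)^{1/(c_n[w]_{A_\infty})}&&\text{for }1-\alpha<e^{-c_n[w]_{A_\infty}}.\label{e.HP2}
\end{align}
Here $\Delta_w$ is the doubling constant of $w$ and $[w]_{A_\infty}$ is its Fujii-Wilson constant. Their paper leaves three questions. Does $\M_\mu$ satisfy a Solyanik estimate for every doubling measure, as they conjecture? What is the best exponent in \eqref{e.HP1}? Is the doubling constant really needed in \eqref{e.HP2}? To our knowledge all three have remained open, and we answer them here.

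On the real line $\Tc_\mu(\alpha)\le(2-\alpha)/\alpha$ for every measure, and \eqref{e.HP2} holds without $\Delta_w^2$; see \cite[\S5]{HP16}. \emph{We therefore assume throughout that $n\ge2$.}

\subsection{Solyanik estimates with respect to doubling measures}
The proof of \eqref{e.HP1} passes from Lebesgue measure to $w$ through the reverse H\"older inequality. This route is closed for a general doubling measure, which may be singular. Our first result shows that doubling alone suffices.

\begin{theorem}\label{t.doubling}
There is a constant $c_n>0$ such that every doubling measure $\mu$ on $\R^n$ satisfies
\begin{equation}\label{e.doubling}
\Tc_\mu(\alpha)\le\frac{1}{1-(1-\alpha)^{c_n/\Delta_\mu}}\qquad\text{for all }0<\alpha<1 .
\end{equation}
This is optimal up to the value of $c_n$: there is $C_n>0$ such that for every $\Delta\ge2^n$ there is a measure $\mu$ with $\Delta_\mu\le\Delta$ and
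\[
\Tc_\mu(\alpha)\ge\frac{1}{1-(1-\alpha)^{C_n/\Delta}}\qquad\text{for all }0<\alpha<1 .
\]
\end{theorem}

For $\alpha\le1/2$ the right side of \eqref{e.doubling} is comparable to the weak type bound $\Delta_\mu/\alpha$. For $e^{-\Delta_\mu}\le1-\alpha\le1/2$ it is comparable to $\Delta_\mu/\log\frac1{1-\alpha}$. Beyond that range we get $\Tc_\mu(\alpha)-1\lesssim_n(1-\alpha)^{c_n/\Delta_\mu}$. Some hypothesis on $\mu$ is necessary, as an example in \cite[\S1.1]{HP16} shows.

\subsection{Solyanik estimates for Muckenhoupt weights}
A weight belongs to $A_\infty$ precisely when there are $B\ge1$ and $0<\theta\le1$ such that
\begin{equation}\label{e.RH}
\frac{w(S)}{w(Q)}\le B\Big(\frac{|S|}{|Q|}\Big)^\theta\qquad\text{for all cubes $Q$ and all measurable }S\subseteq Q .
\end{equation}
For instance, a reverse H\"older inequality with exponent $q$ gives \eqref{e.RH} with $\theta=1-1/q$. In terms of $\theta$ the best exponents can be found exactly.

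\begin{theorem}\label{t.exponents}
Let $w$ satisfy \eqref{e.RH} and put $\Lambda\coloneqq(2B)^{(n-1)/\theta}$. Then
\begin{align}
\Tc_w(\alpha)-1&\lesssim_n B\Lambda\,\alpha^{-1}(1-\alpha)^{\frac{\theta}{n-1+\theta}}&&\text{for }0<\alpha<1,\label{e.expa}\\
\Tc^w(\alpha)-1&\lesssim_n B\min(\Lambda,\Delta_w)\,(1-\alpha)^{\frac\theta n}&&\text{for }0<1-\alpha\le(2B)^{-1/\theta}.\label{e.expb}
\end{align}
Both exponents are optimal for every $\theta\in(0,1]$: the weight $w(x)=|x_1+\dots+x_n|^{\theta-1}$ satisfies \eqref{e.RH} with $B\lesssim_n1$, and for this weight
\[
\Tc_w(\alpha)-1\gtrsim_n(1-\alpha)^{\frac\theta{n-1+\theta}},\qquad \Tc^w(\alpha)-1\gtrsim_n(1-\alpha)^{\frac\theta n}.
\]
\end{theorem}

At $\theta=1$ both exponents equal Solyanik's $1/n$. The next theorem gives the dependence on the Fujii-Wilson constant in the whole range of $\alpha$.

\begin{theorem}\label{t.FW}
There is a constant $C_n>0$ such that, for every $w\in A_\infty$ and every $0<\alpha<1$,
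\begin{equation}\label{e.FW}
\Tc_w(\alpha)-1\le\alpha^{-1}e^{\kappa}(1-\alpha)^{1/\kappa},\qquad
\Tc^w(\alpha)-1\le\alpha^{-e^\kappa}e^{\kappa}(1-\alpha)^{1/\kappa},
\end{equation}
where $\kappa=C_n[w]_{A_\infty}$. Both bounds are optimal up to the value of $C_n$: there are $c_n,T_n>0$ such that, for all $T\ge T_n$ and $0<\alpha<1$, each inequality in \eqref{e.FW} is reversed, with $\kappa=c_nT$, by some weight with $[w]_{A_\infty}\le T$.
\end{theorem}

For comparison, the general bound for $\Delta_w$ in \cite[Corollary 3.6]{HP16} is doubly exponential in $[w]_{A_\infty}$. The answer to the third question is as follows.

\begin{corollary}\label{c.Delta}
With $\kappa=C_n[w]_{A_\infty}$ as above,
\[
\Tc^w(\alpha)-1\lesssim_n\min(\Delta_w,e^\kappa)\,(1-\alpha)^{1/\kappa}\qquad\text{for }1-\alpha\le e^{-\kappa}.
\]
On the other hand, if $0\le s<1$, there are no constants $C,c>0$ such that $\Tc^w(\alpha)-1\le C\Delta_w^s$ for all $w\in A_\infty$ and all $1-\alpha<e^{-c[w]_{A_\infty}}$.
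\end{corollary}

Thus the one-dimensional form of \eqref{e.HP2} is false in every dimension $n\ge2$. Indeed, by Theorem~\ref{t.FW}, to ensure $\Tc^w(\alpha)\le2$ for all weights with $[w]_{A_\infty}\le T$ one needs $\log\frac1{1-\alpha}$ to be of order $T^2$, whereas order $T$ is enough on the line. An estimate free of $\Delta_w$ does hold for the smaller class of strong Muckenhoupt weights, in terms of their own constant \cite{HP18}.

In \S\ref{s.aux} we prove a covering lemma for cubes and an estimate for the doubling measure of a union of slightly enlarged cubes. The upper bound in Theorem~\ref{t.doubling} is deduced in \S\ref{s.doubling}, and the upper bounds for weights in \S\ref{s.weights}. All the optimality assertions are proved in \S\ref{s.sharp}.

\section{Notation}

Cubes are open and have sides parallel to the axes. A cube $Q$ has center $x_Q$ and sidelength $r_Q$, and $cQ$ is the concentric cube of sidelength $cr_Q$. The symbol $\|\cdot\|$ stands for the $\ell^\infty$ norm. A non-zero locally finite Borel measure $\mu$ is \emph{doubling} if $\mu(2Q)\le\Delta\mu(Q)$ for all cubes, and $\Delta_\mu$ is the least such $\Delta$. The Fujii-Wilson constant is
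\[
[w]_{A_\infty}\coloneqq\sup_Q\frac1{w(Q)}\int_Q\M(w\chi_Q)\ge1 .
\]
From now on the constants implied by $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $n$, as do $c_n$ and $C_n$, whose values may change between statements. We always write
\[
\eps\coloneqq1-\alpha .
\]

\section{Asymptotic estimates for collections of cubes}\label{s.aux}

We begin with a covering lemma in which the selected cubes are enlarged only slightly, at the price of some overlap. For Euclidean balls such lemmas go back to Chanillo and Muckenhoupt \cite{CM}; see also \cite{Saw,HL}. The optimal overlap for balls is $\delta^{-(n-1)/2}$, by Mukherjee's theorem \cite{Muk}. We need a version for cubes which also keeps track of sidelengths.

\begin{lemma}\label{l.cover}
Let $\cQ$ be a finite collection of cubes and $0<\delta\le1$. There is a subcollection $\cR\subseteq\cQ$ such that:
\begin{itemize}
\item[(i)] every $Q\in\cQ$ is covered by the cubes $(1+\delta)R$ with $R\in\cR$ and $r_R>r_Q/2$;
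\item[(ii)] $\sum_{R\in\cR}\chi_R\le N_n\delta^{1-n}$, where $N_n\coloneqq n2^{n+1}16^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\in\Z$ let $\cQ_k\coloneqq\{Q\in\cQ:2^k\le r_Q<2^{k+1}\}$ and $h_k\coloneqq\delta2^{k-2}$. For $Q\in\cQ_k$ let $\tilde Q$ be the smallest open axes-parallel rectangle which contains $(1+\delta/2)Q$ and has its vertices in $h_k\Z^n$. Since $h_k\le\delta r_Q/4$,
\[
(1+\delta/2)Q\subseteq\tilde Q\subseteq(1+\delta)Q .
\]
Taking the indices $k$ in decreasing order, choose $\cR_k\subseteq\cQ_k$ minimal under inclusion subject to
\[
\bigcup_{Q\in\cQ_k}Q\subseteq\bigcup_{j\ge k}\bigcup_{R\in\cR_j}\tilde R .
\]
Then $\cR\coloneqq\bigcup_k\cR_k$ satisfies (i). By minimality, for each $R\in\cR_k$ there is a point $p_R\in\tilde R$ which lies in no $\tilde S$ with $S\in\bigcup_{j\ge k}\cR_j$ and $S\ne R$.

Fix $x\in\R^n$. Sort the cubes $R\in\cR$ containing $x$ into $2^n$ classes, according to a closed orthant with vertex $x$ that contains $p_R$. By symmetry it is enough to count the class $\cA$ in which $p_R\ge x$, inequalities between points being coordinatewise. Put $\cA_j\coloneqq\cA\cap\cR_j$, and let $v(R)$ be the vertex of $\tilde R$ with the largest coordinates. Then
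\begin{equation}\label{e.antichain}
v(R)\not\le v(S)\qquad\text{if }R\in\cA_k,\ S\in\cA_j,\ j\ge k,\ S\ne R .
\end{equation}
Indeed, otherwise $x\le p_R<v(S)$, and since $x\in\tilde S$ this would give $p_R\in\tilde S$.

For $S\in\cA_j$ and every $i$ we have $v_i(S)\in h_j\Z$ and
\[
x_i+h_j<v_i(S)<x_i+2^{j+2}.
\]
So each coordinate $v_i(S)$ takes at most $2^{j+2}/h_j=16/\delta$ values. Let $m$ be the least index with $\cA_m\neq\emptyset$, and fix $R_0\in\cA_m$. By \eqref{e.antichain}, each $S\in\cA_j$ has a coordinate $i$ with $v_i(S)\le v_i(R_0)<x_i+2^{m+2}$. This coordinate takes at most $2^{m-j}\cdot16/\delta$ values. Now fix $i'\ne i$, which is possible as $n\ge2$. By \eqref{e.antichain} again, a cube $S\in\cA_j$ is determined by the coordinates of $v(S)$ other than the $i'$-th. Allowing for the $n$ choices of $i$, we get
\[
\#\cA_j\le n\,2^{m-j}(16/\delta)^{n-1}.
\]
Summing over $j\ge m$ and over the $2^n$ classes gives (ii).
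\end{proof}

\begin{corollary}\label{c.weak}
Let $0<\delta\le1$ and suppose that $\mu((1+\delta)Q)\le D\mu(Q)$ for all cubes. If $\cQ$ is finite and $\mu(Q)\le A\mu(Q\cap E)$ for all $Q\in\cQ$, then
\[
\mu\Big(\bigcup_{Q\in\cQ}Q\Big)\le N_n\delta^{1-n}DA\,\mu(E).
\]
\end{corollary}

\begin{proof}
With $\cR$ from Lemma~\ref{l.cover}, the left side is at most $DA\sum_{R\in\cR}\mu(R\cap E)$.
\end{proof}

We also need two known facts about Lebesgue measure. The first is \cite[Lemma 3.3]{HP16}, and the second is a form of Solyanik's theorem \cite{Sol}.

\begin{lemma}\label{l.lebesgue}
Let $\cQ$ be a finite collection of cubes with union $U$, and let $\delta,\eps\in(0,1)$.
\begin{itemize}
\item[(i)] $\big|\bigcup_{Q\in\cQ}(1+\delta)Q\setminus U\big|\lesssim\delta|U|$.
\item[(ii)] If $|Q\setminus E|\le\eps|Q|$ for all $Q\in\cQ$, then $|U\setminus E|\lesssim\eps^{1/n}|U|$.
\end{itemize}
\end{lemma}

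For completeness we derive (ii) from (i). Apply Lemma~\ref{l.cover} with $\delta=\eps^{1/n}$, and then (i) to the selected cubes. This gives $|U\setminus E|\lesssim\delta|U|+\eps\sum_{R\in\cR}|R|\lesssim(\delta+\eps\delta^{1-n})|U|$.

The main step towards Theorem~\ref{t.doubling} is an analogue of (i) for doubling measures. For a single cube it is the classical annular decay property, which is proved by comparing a thin boundary layer with the next layer and iterating; see \cite{Buc,CoMi}. We use the same iteration. The difficulty is that the layers of a large cube can be buried under smaller cubes, so we need a notion of depth that accounts for all scales at once.

\begin{proposition}\label{p.annular}
Let $\mu$ be a doubling measure. There is $\sigma\in(0,1]$, with $\sigma\gtrsim1/\Delta_\mu$, such that for every finite collection of cubes $\cQ$ and every $\delta\in(0,1)$,
\[
\mu\Big(\bigcup_{Q\in\cQ}(1+\delta)Q\setminus\bigcup_{Q\in\cQ}Q\Big)\le(256\,\delta)^\sigma\,\mu\Big(\bigcup_{Q\in\cQ}(1+\delta)Q\Big).
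\]
\end{proposition}

\begin{proof}
Let $\cP\coloneqq\{(1+\delta)Q:Q\in\cQ\}$, let $U$ be the union of $\cP$, and write $\rho_P\coloneqq r_P/2$. For $m\in\Z$ define
\[
d_m(x)\coloneqq\max\big\{\rho_P-\|x-x_P\|:\ P\in\cP,\ \rho_P\ge16^m\big\},
\]
with $\max\emptyset=-\infty$. Each $d_m$ is either $1$-Lipschitz for $\|\cdot\|$ or identically $-\infty$, and $d_{m+1}\le d_m$. For $x\in U$ let $m(x)$ be the largest $m$ with $d_m(x)>0$, and set
\[
\phi(x)\coloneqq16^{-m(x)}d_{m(x)}(x),\qquad U_s\coloneqq\{x\in U:\phi(x)\le s\}.
\]
The sets $U_s$ are Borel and increase with $s$.

\emph{Claim: if $0<s\le1/16$ and $x\in U_s$, there is a cube $H\subseteq U_{16s}\setminus U_s$ with $x\in\frac32H$.}

Let $m$ be the largest integer with $d_m(x)\ge-s16^m$, and put $\ell\coloneqq s16^m$. Clearly $m\ge m(x)$. If $m=m(x)$ then $d_m(x)\le\ell$ because $x\in U_s$, and if $m>m(x)$ then $d_m(x)\le0$. Hence
\begin{equation}\label{e.depth}
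|d_m(x)|\le\ell,\qquad d_{m+1}(x)<-16\ell .
\end{equation}
Let $P$ attain the maximum in $d_m(x)$. Then $\rho_P\ge16^m\ge16\ell$, so $\|x-x_P\|\ge15\ell$. Let $y$ be the point of the segment from $x$ to $x_P$ with $\|y-x\|=7\ell$, and let
\[
H\coloneqq\{z:\|z-y\|<5\ell\}.
\]
Then $x\in\frac32H$. For $z\in H$ we have
\[
d_m(z)\ge\rho_P-\|z-x_P\|>d_m(x)+7\ell-5\ell\ge\ell .
\]
Also $\|z-x\|<12\ell$, so \eqref{e.depth} gives $d_m(z)\le13\ell$ and $d_{m+1}(z)<0$. Thus $z\in U$, $m(z)=m$ and $s<\phi(z)\le13s$. This proves the claim.

Let $0<s\le1/16$ and let $K\subseteq U_s$ be compact. Cover $K$ by finitely many of the cubes $\frac32H$, and apply Lemma~\ref{l.cover} to them with parameter $1/3$. We obtain cubes $H_i\subseteq U_{16s}\setminus U_s$, with overlap at most $N\coloneqq3^{n-1}N_n$, such that the cubes $2H_i$ cover $K$. Therefore
\[
\mu(K)\le\Delta_\mu\sum_i\mu(H_i)\le N\Delta_\mu\,\mu(U_{16s}\setminus U_s).
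\]
Define $\sigma$ by $16^\sigma=1+(N\Delta_\mu)^{-1}$. Taking the supremum over $K$ and rearranging, we get $\mu(U_s)\le16^{-\sigma}\mu(U_{16s})$. By iteration $\mu(U_{16^{-k}})\le16^{-k\sigma}\mu(U)$ for all integers $k\ge0$, and so
\begin{equation}\label{e.layers}
\mu(U_s)\le(16s)^\sigma\mu(U)\qquad\text{for all }s>0 .
\end{equation}

Finally, let $x\in U$ lie in no cube of $\cQ$, and let $P=(1+\delta)Q$ attain the maximum in $d_{m(x)}(x)$. Then $x\in P$, so $\rho_P<16^{m(x)+1}$ by the definition of $m(x)$. As $x\notin Q$, we have $d_{m(x)}(x)\le\delta\rho_P$. Hence $x\in U_{16\delta}$, and \eqref{e.layers} completes the proof.
\end{proof}

\subsection{Muckenhoupt weights}
We quote the following facts. Parts (i) and (ii) are \cite[Lemma 3.5]{HP16}, which rests on the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HyP}. Part (iii) is \cite[Theorem 1.3]{HP16}; its last assertion follows from the $A_p$ condition by H\"older's inequality.

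\begin{lemma}\label{l.Ainf}
Let $w$ be a weight on $\R^n$.
\begin{itemize}
\item[(i)] If $w\in A_\infty$, then \eqref{e.RH} holds with $B=2$ and $\theta=(c_n[w]_{A_\infty})^{-1}$, for some $c_n>1$.
\item[(ii)] If \eqref{e.RH} holds, then $w\in A_\infty$ and $[w]_{A_\infty}\lesssim\theta^{-1}(1+\log B)$.
\item[(iii)] If $w\in A_\infty$ and $p=e^{C_n[w]_{A_\infty}}$ with $C_n$ large enough, then $[w]_{A_p}\le e^p$. In particular $w(Q)\le e^p(|Q|/|S|)^p\,w(S)$ for every cube $Q$ and every $S\subseteq Q$ of positive measure.
\end{itemize}
\end{lemma}

\section{A Solyanik estimate for doubling measures}\label{s.doubling}

We now combine bounded overlap with the estimate for enlarged unions, and optimize in the enlargement. Mukherjee \cite{Muk} uses the same scheme for balls and Lebesgue measure.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.doubling}]
Let $0<\mu(E)<\infty$ and let $K$ be a compact subset of the open set $\{\M_\mu\chi_E>\alpha\}$. Cover $K$ by a finite collection $\cQ$ of cubes with $\mu(Q\setminus E)<\eps\mu(Q)$. Put $\eps_n\coloneqq N_n^{-2n}$, and note that $N_n\ge256$.

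Suppose first that $\eps\le\eps_n$. Set $\delta\coloneqq\eps^{1/n}$ and $\tau\coloneqq\delta^{1/2}$, so that $256\,\delta\le N_n\delta\le\tau\le1/4$. Let $\cR$ be given by Lemma~\ref{l.cover}, and put
\[
V\coloneqq\bigcup_{R\in\cR}R,\qquad V'\coloneqq\bigcup_{R\in\cR}(1+\delta)R\supseteq K .
\]
The overlap bound gives
\[
\mu(V\setminus E)\le\eps\sum_{R\in\cR}\mu(R)\le N_n\eps\delta^{1-n}\mu(V)\le\tau\mu(V),
\]
and Proposition~\ref{p.annular} gives $\mu(V)\ge(1-\tau^\sigma)\mu(V')$. Since $\sigma\le1$ and $\tau\le1/4$, we have $(1-\tau)(1+\tau^{\sigma/2})\ge(1-\tau)(1+\tau^{1/2})\ge1$. Therefore
\[
\mu(E)\ge(1-\tau)(1-\tau^\sigma)\mu(K)\ge(1-\tau^{\sigma/2})\mu(K)=(1-\eps^{\sigma/(4n)})\mu(K).
\]
As $\sigma\gtrsim1/\Delta_\mu$, this proves \eqref{e.doubling} for $\eps\le\eps_n$.

Now suppose that $\eps>\eps_n$. Corollary~\ref{c.weak} with $\delta=1/3$ gives $\Tc_\mu(\alpha)\le N\Delta_\mu/\alpha$, where $N=3^{n-1}N_n$. If $c_n\le\eps_n/N$, then
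\[
1-\eps^{c_n/\Delta_\mu}\le\frac{c_n}{\Delta_\mu}\log\frac1\eps\le\frac{c_n\alpha}{\Delta_\mu\eps_n}\le\frac{\alpha}{N\Delta_\mu},
\]
and \eqref{e.doubling} follows again.
\end{proof}

\begin{remark}
This proof and that of Proposition~\ref{p.annular} use only that $\|\cdot\|$ is a norm, together with Lemma~\ref{l.cover} for $\delta\le1/3$ and without the restriction on sidelengths. For Euclidean balls that form of the lemma is contained in \cite[Theorem A]{Muk}, with another constant $N_n$. So \eqref{e.doubling} also holds when $\M_\mu$ and $\Delta_\mu$ are defined with Euclidean balls.
\end{remark}

\section{Solyanik estimates for Muckenhoupt weights}\label{s.weights}

As in \cite{HP16}, we group the cubes around selected larger ones, estimate the Lebesgue measure of the exceptional set in each group, and apply \eqref{e.RH}. There the selection is Vitali's, and the resulting enlargement costs $\Delta_w^2$. Lemma~\ref{l.cover} allows an enlargement so small that it only doubles the weight.

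Suppose that $w$ satisfies \eqref{e.RH}, and put
\[
\eta\coloneqq n^{-1}(2B)^{-1/\theta},\qquad\text{so that}\qquad\eta^{1-n}\eqsim\Lambda .
\]
The set $(1+\eta)Q\setminus Q$ occupies a proportion at most $n\eta$ of $(1+\eta)Q$. By \eqref{e.RH} it carries at most half of the weight of that cube, and so
\begin{equation}\label{e.small}
w((1+\eta)Q)\le2w(Q)\qquad\text{for every cube }Q .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t.exponents}]
In both cases it suffices to estimate $w(K\setminus E)/w(E)$, where $K$ is a compact subset of the relevant level set.

We begin with \eqref{e.expb}. Cover $K$ by a finite collection $\cQ$ of cubes with $|Q\setminus E|<\eps|Q|$. Let $(\lambda,D)$ be either $(\eta,2)$ or $(1,\Delta_w)$. In both cases $w((1+\lambda)Q)\le Dw(Q)$ for all cubes, and one of the two choices has $D\lambda^{1-n}\lesssim\min(\Lambda,\Delta_w)$. Let $\cR$ be given by Lemma~\ref{l.cover} with parameter $\lambda$. For $R\in\cR$ let $\cQ_R$ consist of the cubes $Q\in\cQ$ which meet $(1+\lambda)R$ and have $r_Q<2r_R$, and put
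\[
S_R\coloneqq(1+\lambda)R\cap\Big(\bigcup_{Q\in\cQ_R}Q\setminus E\Big).
\]
By Lemma~\ref{l.cover}(i) the sets $S_R$ cover $K\setminus E$. The cubes of $\cQ_R$ lie in $6R$, so $|S_R|\lesssim\eps^{1/n}|R|$ by Lemma~\ref{l.lebesgue}(ii). Applying \eqref{e.RH} in the cube $(1+\lambda)R$ gives $w(S_R)\lesssim BD\eps^{\theta/n}w(R)$. Since $B\eps^\theta\le1/2$, \eqref{e.RH} also gives $w(R)\le2w(R\cap E)$. Hence
\[
w(K\setminus E)\lesssim BD\eps^{\theta/n}\sum_{R\in\cR}w(R\cap E)\lesssim BD\lambda^{1-n}\eps^{\theta/n}w(E),
\]
which is \eqref{e.expb}.

For \eqref{e.expa}, cover $K$ by a finite collection $\cQ$ of cubes with $w(Q\cap E)>\alpha w(Q)$. Put
\[
\delta\coloneqq\eps^{1/(n-1+\theta)},\qquad\text{so that}\qquad\eps\delta^{1-n}=\delta^\theta .
\]
We must show that $w(K\setminus E)\lesssim B\Lambda\alpha^{-1}\delta^\theta w(E)$. If $\delta>\eta/3$ then $B\delta^\theta\ge1/(6n)$, and this follows from \eqref{e.small} and Corollary~\ref{c.weak}.

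Assume then that $\delta\le\eta/3$, and let $\cR$ be given by Lemma~\ref{l.cover} with parameter $\delta$. Let $V\coloneqq\bigcup_{R\in\cR}R$ and $G\coloneqq\bigcup_{R\in\cR}(1+\delta)R\setminus V$, so that $K\subseteq V\cup G$. First,
\begin{equation}\label{e.inside}
w(V\setminus E)\le\frac\eps\alpha\sum_{R\in\cR}w(R\cap E)\lesssim\frac{\delta^\theta}{\alpha}w(E).
\end{equation}
To estimate $w(G)$, apply Lemma~\ref{l.cover} to the cubes $(1+\delta)R$, $R\in\cR$, with parameter $\eta/3$. Note that $(1+\eta/3)(1+\delta)\le1+\eta$. We obtain $\cP\subseteq\cR$ with $\sum_{P\in\cP}\chi_P\lesssim\Lambda$, such that each $(1+\delta)R$ is covered by the cubes $(1+\eta)P$ with $P\in\cP$ and $r_P>r_R/2$. Let $\cR_P$ consist of those $R\in\cR$ for which $r_R<2r_P$ and $(1+\delta)R$ meets $(1+\eta)P$. Then $G$ is covered by the sets
\[
G_P\coloneqq(1+\eta)P\cap\Big(\bigcup_{R\in\cR_P}(1+\delta)R\setminus\bigcup_{R\in\cR_P}R\Big),\qquad P\in\cP .
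\]
The cubes of $\cR_P$ lie in $10P$, so $|G_P|\lesssim\delta|P|$ by Lemma~\ref{l.lebesgue}(i). By \eqref{e.RH} and \eqref{e.small},
\[
w(G)\lesssim B\delta^\theta\sum_{P\in\cP}w(P)\le\frac{B\delta^\theta}{\alpha}\sum_{P\in\cP}w(P\cap E)\lesssim\frac{B\Lambda\delta^\theta}{\alpha}w(E).
\]
Together with \eqref{e.inside} this proves \eqref{e.expa}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t.FW} and Corollary~\ref{c.Delta}]
By Lemma~\ref{l.Ainf}(i) we may take $B=2$ and $1/\theta\eqsim[w]_{A_\infty}$. Then $\log\Lambda\lesssim[w]_{A_\infty}$, and both exponents in Theorem~\ref{t.exponents} are at least $\theta/n$. Let $\eps_0\coloneqq4^{-1/\theta}$ and let $C_n$ be large. Then \eqref{e.expa} gives the first inequality in \eqref{e.FW}. Likewise \eqref{e.expb} gives the estimate of Corollary~\ref{c.Delta}, and the second inequality in \eqref{e.FW} for $\eps\le\eps_0$.

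It remains to bound $\Tc^w(\alpha)$ for $\eps>\eps_0$. Let $p$ be as in Lemma~\ref{l.Ainf}(iii). Since $\log(1/\alpha)\ge\eps>\eps_0$, we have $e^p\le\alpha^{-p/\eps_0}$. Thus $|Q\cap E|>\alpha|Q|$ implies $w(Q)\le\alpha^{-2p/\eps_0}w(Q\cap E)$. By \eqref{e.small} and Corollary~\ref{c.weak},
\[
\Tc^w(\alpha)\lesssim\Lambda\,\alpha^{-2p/\eps_0}.
\]
For $C_n$ large we have $2p/\eps_0\le e^\kappa$ and $\eps^{1/\kappa}\ge1/e$, and the product of $\Lambda$ with the implied constant is at most $e^{\kappa-1}$. This gives the second inequality in \eqref{e.FW}.
\end{proof}

\section{Optimality of the estimates}\label{s.sharp}

Our main examples are functions of
\[
t(x)\coloneqq x_1+\dots+x_n .
\]
The point is that a cube on one side of the hyperplane $\{t=0\}$ can approach it only with a corner, and so sees little of a singularity there, while a union of such cubes sees all of it. For $0<\gamma\le1$ define
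\[
u_\gamma\coloneqq|t|^{\gamma-1},\qquad w_\gamma\coloneqq|t|^{\gamma-1}\big(e^{1/\gamma}\chi_{\{t<0\}}+\chi_{\{t>0\}}\big).
\]

For a cube $Q$ let $J\coloneqq t(Q)$, an open interval of length $nr_Q$. The image under $t$ of Lebesgue measure on $Q$ has a density $\psi_Q$ on $J$. For $Q=(0,1)^n$ it equals $s^{n-1}/(n-1)!$ on $(0,1]$, and it is continuous, positive on $(0,n)$ and symmetric about $n/2$. By scaling,
\begin{equation}\label{e.psi}
\psi_Q(s)\eqsim\dist(s,\R\setminus J)^{n-1}\qquad\text{for every cube }Q .
\end{equation}

\subsection{The constants of the examples}

\begin{lemma}\label{l.examples}
\begin{itemize}
\item[(i)] For $0<\gamma\le1$, the weight $u_\gamma$ satisfies \eqref{e.RH} with $\theta=\gamma$ and $B\lesssim1$, and $\Delta_{u_\gamma}\lesssim1/\gamma$.
\item[(ii)] For $0<\gamma\le1/2$, the weight $w_\gamma$ satisfies \eqref{e.RH} with $\theta=\gamma$ and $B\lesssim1$. Moreover $[w_\gamma]_{A_\infty}\lesssim1/\gamma$ and $\Delta_{w_\gamma}\lesssim e^{1/\gamma}/\gamma$.
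\end{itemize}
\end{lemma}

\begin{proof}
Write $u=u_\gamma$, $w=w_\gamma$ and $A=e^{1/\gamma}$. Both weights are homogeneous, so we may assume that $r_Q=1$. Let $S\subseteq Q$ have positive measure.

(i) If $|t|\ge1$ on $2Q$, then $u$ is comparable to a constant on $2Q$ and both claims are clear. Otherwise $|t|\le2n+1$ on $2Q$. Then $u(Q)\gtrsim1$ and $u(2Q)\lesssim\int_0^{2n+1}s^{\gamma-1}ds\lesssim1/\gamma$, which is the doubling estimate.

Let $D\coloneqq\dist(0,\R\setminus J)$. By \eqref{e.psi}, $\psi_Q(s)\lesssim D^{n-1}+|s|^{n-1}$ for all $s$, and $\psi_Q(s)\gtrsim D^{n-1}$ for $|s|<D/2$. With $\lambda\coloneqq|S|\le1$ we get
\[
u(S)\le\lambda^{\gamma-1}|S|+\int_{-\lambda}^\lambda|s|^{\gamma-1}\psi_Q(s)\,ds\lesssim\lambda^\gamma\Big(1+\frac{D^{n-1}}\gamma\Big).
\]
If $D\le\gamma$, the last factor is at most $2\lesssim u(Q)$. If $D>\gamma$, then $(D/2)^\gamma\gtrsim1$, so $u(Q)\gtrsim D^{n-1}(D/2)^\gamma/\gamma\gtrsim D^{n-1}/\gamma$. In both cases $u(S)\lesssim|S|^\gamma u(Q)$.

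(ii) Since $u\le w\le Au$, the doubling estimate follows from (i). The bound for $[w]_{A_\infty}$ will follow from \eqref{e.RH} and Lemma~\ref{l.Ainf}(ii). To prove \eqref{e.RH}, write
\[
w(S)\le u(S)+A\,u(S\cap\{t<0\}).
\]
The first term is $\lesssim|S|^\gamma w(Q)$ by (i). Write $Q=a+(0,1)^n$ and $d\coloneqq-t(a)$. The second term vanishes unless $d>0$. In that case put $\rho\coloneqq\min(d,1)$. The cube $Q'\coloneqq a+(0,\rho)^n\subseteq Q$ contains $Q\cap\{t<0\}$, so (i) gives $u(S\cap\{t<0\})\lesssim\rho^{-n\gamma}|S|^\gamma u(Q')$. It thus suffices to prove that
\begin{equation}\label{e.corner}
A\rho^{-n\gamma}u(Q')\lesssim w(Q).
\end{equation}

Suppose first that $\rho<e^{-4/\gamma}$. Then $\rho=d$, so $|t|\le n\rho$ on $Q'$ and $|t|\le n$ on $Q$. Hence $u(Q')\lesssim\rho^{n-1+\gamma}/\gamma$ and $w(Q)\gtrsim1$. As $(n-1)(1-\gamma)\ge1/2$, the left side of \eqref{e.corner} is
\[
\lesssim\frac A\gamma\,\rho^{(n-1)(1-\gamma)}\le e^{2/\gamma}\rho^{1/2}\le1 .
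\]

Now suppose that $\rho\ge e^{-4/\gamma}$, so that $\rho^{-n\gamma}\le e^{4n}$. Since $A\,u(Q'\cap\{t<0\})\le w(Q)$, it is enough to show that
\begin{equation}\label{e.sides}
u(Q'\cap\{t>0\})\lesssim u(Q'\cap\{t<0\}).
\end{equation}
We have $t(Q')=(-d,b)$ with $b=n\rho-d\le(n-1)d$, and we may assume that $b>0$. For $0<s<b$, the point $s$ is within distance $b$ of an endpoint of $(-d,b)$. The point $-s/n$ lies in this interval, at distance at least $\min(b,d/n)\ge b/n^2$ from both endpoints. By \eqref{e.psi}, $\psi_{Q'}(s)\lesssim\psi_{Q'}(-s/n)$. Multiplying by $s^{\gamma-1}$, integrating over $(0,b)$ and changing variables gives \eqref{e.sides}.
\end{proof}

\subsection{Lower bounds for the Tauberian constants}
We test with slabs, as in \cite[Example 1]{HP14}.

\begin{lemma}\label{l.slab}
Let $w=v\circ t$, where $v$ is locally integrable and almost everywhere positive on $\R$. Let $Q$ be a cube, let $I\subseteq J=t(Q)$ be an interval, and put $F\coloneqq\{x\in Q:t(x)\notin I\}$.
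\begin{itemize}
\item[(i)] If $|F|<\eps|Q|$, then $\Tc^w(\alpha)\ge v(J)/v(I)$.
\item[(ii)] If $w(F)<\eps\,w(Q)$, then $\Tc_w(\alpha)\ge v(J)/v(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $\{t=0\}$, and let $E\coloneqq\{x:t(x)\in I,\ |\pi x|<L\}$. Suppose that $t(x)\in J$ and $|\pi x|<L-\diam Q$. Then $x$ lies in a translate $Q+z$ with $t(z)=0$, and $(Q+z)\setminus E=F+z$. Such translations preserve both measures, so $x$ belongs to the level set in question. The $w$-measure of the set of these points $x$, divided by $w(E)$, tends to $v(J)/v(I)$ as $L\to\infty$.
\end{proof}

We also use that, for every weight $w$,
\begin{equation}\label{e.mono}
\Tc_w(\alpha)\ge\frac{\Tc_w(1/2)}{2\alpha}\qquad\text{for }0<\alpha\le1/2 .
\end{equation}
To see this, cover a compact set $K\subseteq\{\M_w\chi_E>1/2\}$ by finitely many cubes with $w(Q\cap E)>w(Q)/2$. Partition $E$ according to which of these cubes contain a given point, and keep from each piece a subset carrying the fraction $2\alpha$ of its weight. The resulting set $E'$ has $w(E')=2\alpha w(E)$ and $K\subseteq\{\M_w\chi_{E'}>\alpha\}$, and \eqref{e.mono} follows.

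\begin{proof}[Proof of optimality in Theorems~\ref{t.doubling} and~\ref{t.exponents}]
Let $u=u_\gamma$. In Lemma~\ref{l.slab} take $Q=(0,1)^n$ and $I=(h,n)$, where $0<h\le1$. Then
\[
|F|=\frac{h^n}{n!},\qquad u(F)\le h^{n-1+\gamma},\qquad u(Q)\ge\frac1n,\qquad\frac{v(J)}{v(I)}=\frac1{1-(h/n)^\gamma}.
\]
The choices $h=\eps^{1/n}$ and $h=(\eps/(2n))^{1/(n-1+\gamma)}$ give, respectively,
\[
\Tc^u(\alpha)-1\gtrsim\eps^{\gamma/n},\qquad\Tc_u(\alpha)-1\gtrsim\eps^{\gamma/(n-1+\gamma)}.
\]
With $\gamma=\theta$ and Lemma~\ref{l.examples}(i), this completes the proof of Theorem~\ref{t.exponents}.

Let $b\coloneqq\log_2(4n^2)$. For $\eps\le1/2$ the second choice of $h$ has $h/n\ge\eps/(2n^2)\ge\eps^b$, so $\Tc_u(\alpha)\ge(1-\eps^{b\gamma})^{-1}$. In particular $\Tc_u(1/2)\ge1/(b\gamma)$. Assume that $2b\gamma\le1$. For $\alpha<1/2$, \eqref{e.mono} and Bernoulli's inequality give
\[
\Tc_u(\alpha)\ge\frac1{2b\gamma\alpha}\ge\frac1{1-\eps^{2b\gamma}} .
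\]
Thus $\Tc_u(\alpha)\ge(1-\eps^{2b\gamma})^{-1}$ for all $0<\alpha<1$.

By Lemma~\ref{l.examples}(i), $\Delta_{u}\le C'/\gamma$ with $C'$ depending only on $n$. Put $C_n\coloneqq2bC'$. If $\Delta\ge C_n$, take $d\mu=u_\gamma\,dx$ with $\gamma=C'/\Delta$. If $2^n\le\Delta<C_n$, take Lebesgue measure, for which $\Tc(\alpha)\ge1/\alpha\ge(1-\eps^{C_n/\Delta})^{-1}$. This completes the proof of Theorem~\ref{t.doubling}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{t.FW} and Corollary~\ref{c.Delta}]
Let $0<\gamma\le1/2$, $w=w_\gamma$ and $A=e^{1/\gamma}$. In Lemma~\ref{l.slab} take
\[
h\coloneqq\frac{\gamma\eps}{2nA},\qquad Q=\Big(-\frac hn,\,1-\frac hn\Big)^n,\qquad J=(-h,n-h),\qquad I=(0,n-h).
\]
Then $|F|=h^n/n!<\eps$. Since $\psi_Q\le h$ on $(-h,0)$ and $w(Q)\ge1/n$, we also have $w(F)\le Ah/\gamma<\eps\,w(Q)$. Moreover
\[
\frac{v(J)}{v(I)}-1=\frac{Ah^\gamma}{(n-h)^\gamma}\gtrsim A\eps^\gamma,
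\]
because $A^\gamma=e$ and $\gamma^\gamma\gtrsim1$. Using \eqref{e.mono} when $\alpha<1/2$, we conclude that for all $0<\alpha<1$
\begin{equation}\label{e.lower}
\Tc_{w_\gamma}(\alpha)-1\gtrsim\alpha^{-1}e^{1/\gamma}\eps^\gamma,\qquad\Tc^{w_\gamma}(\alpha)-1\gtrsim e^{1/\gamma}\eps^\gamma .
\end{equation}

To account for the factor $\alpha^{-e^\kappa}$ we use a second weight, $\omega(x)\coloneqq|x_1|^p$ with $p=e^{1/\gamma}$. On any interval the supremum of $|s|^p$ is at most $2(p+1)$ times its average. So $\omega$ satisfies \eqref{e.RH} with $\theta=1$ and $B=2(p+1)$, and $[\omega]_{A_\infty}\lesssim1/\gamma$ by Lemma~\ref{l.Ainf}(ii). Testing with $E=(0,\beta)\times(0,1)^{n-1}$ and letting $\beta$ decrease to $\alpha$ gives $\Tc^\omega(\alpha)\ge\alpha^{-p}$.

Given a large $T$, choose $\gamma\eqsim1/T$ so that both $w_\gamma$ and $\omega$ have Fujii-Wilson constant at most $T$. Put $\kappa\coloneqq1/(4\gamma)$. For $T$ large, the first estimate in \eqref{e.lower} reverses the first inequality in \eqref{e.FW}.

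For the second inequality let $X\coloneqq e^{4\kappa}\eps^{1/(4\kappa)}$ and $Y\coloneqq\alpha^{-e^{4\kappa}}$, and let $Z$ be the larger of $\Tc^{w_\gamma}(\alpha)-1$ and $\Tc^\omega(\alpha)-1$. We have shown that $Z\gtrsim X$ and $Z\ge Y-1$. Hence $Z\gtrsim XY$ if $Y\le2$, and $Z\gtrsim(XY)^{1/2}$ if $Y>2$. In either case
\[
Z\gtrsim e^{2\kappa}\eps^{1/\kappa}\alpha^{-e^\kappa}.
\]
For $T$ large, one factor $e^\kappa$ absorbs the implied constant. This completes the proof of Theorem~\ref{t.FW}.

Finally, suppose that the bound $\Tc^w(\alpha)-1\le C\Delta_w^s$ of Corollary~\ref{c.Delta} held for some $C,c>0$ and $0\le s<1$. By Lemma~\ref{l.examples}(ii) there is $c'$, independent of $\gamma$, with $c'/\gamma>c[w_\gamma]_{A_\infty}$. Take $w=w_\gamma$ and $\eps=e^{-c'/\gamma}$. Then \eqref{e.lower} and Lemma~\ref{l.examples}(ii) give
\[
e^{-c'}e^{1/\gamma}\lesssim C\gamma^{-1}e^{s/\gamma},
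\]
which is false for small $\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buc} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 519--528.

\bibitem{CM} S. Chanillo and B. Muckenhoupt, \emph{Nodal geometry on Riemannian manifolds}, J. Differential Geom. \textbf{34} (1991), 85--91.

\bibitem{CoMi} T. H. Colding and W. P. Minicozzi II, \emph{Liouville theorems for harmonic sections and applications}, Comm. Pure Appl. Math. \textbf{51} (1998), 113--138.

\bibitem{HP14} P. Hagelstein and I. Parissis, \emph{Solyanik estimates in harmonic analysis}, Special functions, partial differential equations, and harmonic analysis, Springer Proc. Math. Stat. \textbf{108}, Springer, Cham, 2014, 87--103.

\bibitem{HP16} P. Hagelstein and I. Parissis, \emph{Weighted Solyanik estimates for the Hardy-Littlewood maximal operator and embedding of $A_\infty$ into $A_p$}, J. Geom. Anal. \textbf{26} (2016), 924--946; arXiv:1405.6631.

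\bibitem{HP18} P. Hagelstein and I. Parissis, \emph{Weighted Solyanik estimates for the strong maximal function}, Publ. Mat. \textbf{62} (2018), 133--159.

\bibitem{HL} X. Han and G. Lu, \emph{A geometric covering lemma and nodal sets of eigenfunctions}, Math. Res. Lett. \textbf{18} (2011), 337--352.

\bibitem{Hua} K. Huang, \emph{Sharp Solyanik estimates for discrete and ergodic Hardy-Littlewood maximal operators}, preprint (2026), arXiv:2610.41156.

\bibitem{HyP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{Muk} M. Mukherjee, \emph{A sharp covering theorem and Solyanik estimates for Euclidean balls}, preprint (2026), arXiv:2609.07880.

\bibitem{Saw} Y. Sawano, \emph{Sharp estimates of the modified Hardy-Littlewood maximal operator on the nonhomogeneous space via covering lemmas}, Hokkaido Math. J. \textbf{34} (2005), 435--458.

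\bibitem{Sol} A. A. Solyanik, \emph{On halo functions for differentiation bases}, Mat. Zametki \textbf{54} (1993), no.~6, 82--89.

\end{thebibliography}

\end{document}
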